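\documentclass[twoside]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\unit}{{\mathbf 1}}
\newcommand{\perf}{{\mathsf{perf}}}
\newcommand{\Vperf}{\mathsf{Vect}^{\mathsf{perf}}}
\newcommand{\PiF}{\Pi^{F\text{-}\mathsf{div}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
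\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title{$F$-divided bundles on unibranch schemes: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langer and Zhang showed that the $F$-divided fundamental gerbe of an irreducible Noetherian geometrically unibranch $F$-finite $\FF_p$-scheme is a quotient of that of any dense open subset, and of that of the generic point. Their proof uses Gabber's alterations and Bhatt's $h$-descent theorem. We give a short proof by elementary commutative algebra, based on one ascending chain of ideals. It also shows that $F$-finiteness is unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Every loop in a connected unibranch complex analytic variety can be moved off a given proper closed analytic subset. So the fundamental group of the complement maps onto that of the variety (see \cite[(0.7) (B)]{FL}). In characteristic $p>0$, local systems are replaced by $F$-divided bundles. On a connected Noetherian $\FF_p$-scheme $X$ these form a Tannakian category $\Vperf(X)$ over the field $\cO_X(X)^\perf$, and we write $\PiF_X$ for its gerbe. The purpose of this paper is to give an elementary proof of the following analogue of the topological statement.

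\begin{Theorem}\label{main}
Let $X$ be an irreducible Noetherian geometrically unibranch $\FF_p$-scheme with generic point $\eta$, and let $U\subseteq X$ be a nonempty open subset. Then
\[\cO_X(X)^\perf=\cO_U(U)^\perf=\kappa(\eta)^\perf,\]
and both $\PiF_U\to\PiF_X$ and $\PiF_\eta\to\PiF_X$ are relative gerbes over this field.
\end{Theorem}

For $F$-finite $X$ this is the main theorem of A. Langer and L. Zhang \cite[Theorems 0.1 and 5.3]{LZ25}. We also recover their version for algebraic stacks, again without $F$-finiteness (see Corollary \ref{stacks}). For a variety over an algebraically closed field, the conclusion is that the induced homomorphism of $F$-divided fundamental group schemes is faithfully flat.

Smooth varieties were treated earlier by L. Kindler \cite{Kin}, by means of $D$-modules. In the setting of stacks of finite type over a field, an extension result for $F$-divided subobjects appears in the work of F. Tonini and L. Zhang \cite{TZ}. They pass to an algebraically closed ground field and complete at closed points. The proof in \cite{LZ25} first settles the regular case. It then covers $X$ by regular schemes, using Gabber's form of de Jong's theorem, and returns to $X$ by B. Bhatt's $h$-descent theorem, which rests on derived algebraic geometry. Alterations and descent are also the method of \cite{LZ26}, which deals with overconvergent isocrystals.

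We work in a single local ring $R$ of $X$, and we use no alterations, no descent and no reduction to the regular case. Here is the argument for normal $R$. The Pl\"ucker coordinates of a subobject at the generic point generate fractional ideals $J_n$ with
\[J_0=a_nJ_n^{[p^n]}\subseteq R\]
for suitable scalars $a_n$. Now replace Frobenius powers by ordinary powers. By normality the modules $a_nJ_n^{p^n}$ still lie in $R$, and they form an ascending chain. Hence $J_n^{p^n}$ has a bounded number of generators. But if the $q$-th power of a fractional ideal of $R$ has at most $q$ generators, then the ideal is principal. So the subobject extends. Full faithfulness follows by extending the graph of a morphism.

The fact about powers with few generators is classical: it is essentially the simplest case of a theorem of P. Eakin and A. Sathaye \cite{ES}, and we include a proof. Pl\"ucker coordinates and graphs are standard devices. For instance, Langer \cite[Section 5.2]{Lan} uses a section of a Grassmann bundle in a similar extension problem for the S-fundamental group scheme. The step that appears to be new is the chain $a_nJ_n^{p^n}$.

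In \cite[Theorem 0.2]{LZ25} the theorem is applied to Gieseker's conjecture for normal proper varieties. We do not reprove this application. Alterations and $h$-descent enter it through \cite[Corollaries 5.5 and 5.6]{LZ25}, for which Theorem \ref{main} and Corollary \ref{stacks} can be used instead.

\medskip

Section 1 recalls the Tannakian formalism needed to state the theorem. Sections 2 and 3 contain the whole proof for integral $F$-finite schemes, which is \cite[Theorem 0.1]{LZ25}. Section 4 removes $F$-finiteness and reducedness and treats stacks. It ends with an example showing that subobjects need not extend on a scheme that is not unibranch.

\subsection*{Notation}
All rings and schemes are over $\FF_p$, and $F$ is the absolute Frobenius. A ring or scheme is \emph{$F$-finite} if $F$ is finite. We put $R^\perf=\varprojlim_F R$ and identify a point $\eta$ with $\Spec\kappa(\eta)$. A \emph{subbundle} of a vector bundle is a coherent subsheaf with locally free quotient. On an integral scheme a subbundle is determined by its generic fibre.

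\section{Generalities on $F$-divided bundles}

Everything in this section is standard. Let $X$ be a Noetherian scheme. An \emph{$F$-divided sheaf} $\EE=\{E_n,\sigma_n\}_{n\ge0}$ on $X$ consists of coherent sheaves $E_n$ and isomorphisms $\sigma_n\colon F^*E_{n+1}\to E_n$. Morphisms are sequences of $\cO_X$-linear maps compatible with the $\sigma_n$. We denote this category by $\Vperf(X)$ and its unit by $\unit_X$. We recall the well-known argument showing that its objects are bundles (cf.\ \cite[Lemma 6]{dS}).

\begin{Lemma}\label{free}
If $\{E_n,\sigma_n\}$ is an $F$-divided sheaf, then every $E_n$ is locally free.
\end{Lemma}

\begin{proof}
We may work over a local ring $(R,\mm)$. Fitting ideals commute with base change, so $\Fitt_j(E_n)$ is generated by the $p^i$-th powers of the elements of $\Fitt_j(E_{n+i})$. Hence it is either $R$ or contained in $\bigcap_i\mm^{p^i}=0$. A finite $R$-module whose Fitting ideals are all $0$ or $R$ is free.
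\end{proof}

The cokernels of a morphism $\{f_n\}$ form an $F$-divided sheaf, so they are locally free. Thus the images and kernels of the $f_n$ are subbundles, and their formation commutes with every pullback. It follows that $\Vperf(X)$ is a rigid abelian tensor category and that pullback functors are exact. A subobject of $\EE$ is a sequence of subbundles $G_n\subseteq E_n$ with $\sigma_n(F^*G_{n+1})=G_n$.

If $X$ is connected, every morphism has constant rank. Then $\End(\unit_X)=\cO_X(X)^\perf$ is a field, and taking the fibre of $E_0$ at a point is a fibre functor. So $\Vperf(X)$ is Tannakian over $\cO_X(X)^\perf$. By definition, $\PiF_X$ is its gerbe of fibre functors.

A morphism of affine gerbes over a field is a \emph{relative gerbe} if it induces faithfully flat homomorphisms of automorphism group schemes. We use the usual criterion (see \cite[III, 3.3.3]{SR}, or \cite[Proposition 2.21]{DM} in the neutral case).

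\begin{Lemma}\label{criterion}
Let $f\colon\Gamma\to\Gamma'$ be a morphism of affine gerbes over a field. Then $f$ is a relative gerbe if and only if $f^*$ is fully faithful on vector bundles and, for every vector bundle $V$ on $\Gamma'$, each subobject of $f^*V$ is the pullback of a subobject of $V$.
\end{Lemma}

\section{$F$-divided fractional ideals}

In this section $(R,\mm,\kappa)$ is a Noetherian local domain, $K$ is its field of fractions, and $S$ is the integral closure of $R$ in $K$. A \emph{fractional ideal} is a nonzero finitely generated $R$-submodule $J\subseteq K$. Its minimal number of generators is $\mu(J)=\dim_\kappa J/\mm J$. We write $J\sim J'$ if $J=cJ'$ for some $c\in K^*$. If $q$ is a power of $p$, then $J^{[q]}$ is the $R$-module generated by the $q$-th powers of the elements of $J$, or equivalently of a set of generators. Note that $J^{[q]}\subseteq J^q$ and $(J^d)^{[q]}=(J^{[q]})^d$.

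If the scheme $\Spec R$ is geometrically unibranch, then $\Spec S\to\Spec R$ is a universal homeomorphism \cite[Tag 0GIQ]{Sta}. So $S$ is local, and every $y\in S$ satisfies $y^{p^n}\in R$ for some $n$ \cite[Tag 0CNF]{Sta}. This is all that we use about being geometrically unibranch.

The first lemma makes the exponent uniform. It is trivial for normal $R$, and it follows from Kunz's theorem that $F$-finite rings are excellent \cite{Kun}, but a direct proof is short.

\begin{Lemma}\label{exponent}
If $\Spec R$ is geometrically unibranch and $F$-finite, then $F^e(S)\subseteq R$ for some $e\ge0$.
\end{Lemma}

\begin{proof}
Choose a $K$-linear retraction $\rho\colon K^{1/p}\to K$. Since $R^{1/p}$ is a finite $R$-module, there is a nonzero $c\in R$ with $c\rho(R^{1/p})\subseteq R$. Thus, for $y\in K$, the condition $y^p\in R$ implies $cy=c\rho(y)\in R$.

We claim that $y^{p^n}\in R$ implies $c^2y\in R$. This is clear for $n=0$. For $n>0$, induction gives $c^2y^p\in R$, hence $(cy)^p\in R$, hence $c^2y\in R$. Therefore $S\subseteq c^{-2}R$ is a finite $R$-module. Any $e$ that works for a finite set of generators works for $S$.
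\end{proof}

The second lemma is a variant of the theorem of Eakin and Sathaye \cite{ES} for reductions with one generator. It needs no assumption on the residue field.

\begin{Lemma}\label{few}
Assume that $S$ is local. Let $J$ be a fractional ideal such that $\mu(J^q)\le q$ for some $q\ge1$. Then $J\subseteq gS$ for some $g\in J$.
\end{Lemma}

\begin{proof}
The graded $\kappa$-algebra $A=\bigoplus_{d\ge0}J^d/\mm J^d$ is generated by the finite dimensional space $A_1$. For any $u,v\in A_1$, the $q+1$ monomials $u^iv^{q-i}$ are linearly dependent, so $u$ and $v$ are algebraically dependent over $\kappa$. Hence every quotient domain of $A$ has transcendence degree at most $1$, that is, $\dim A\le1$.

By graded Noether normalization there are $d\ge1$ and $h\in J^d$ whose class $\bar h\in A_d$ makes $A/\bar hA$ finite dimensional. So for large $N$ we have $J^{N+d}=hJ^N+\mm J^{N+d}$, and Nakayama's lemma gives
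\[J^{N+d}=hJ^N.\]
Thus $h\ne0$, and each element of $h^{-1}J^d$ maps the finite faithful $R$-module $J^N$ into itself. Therefore $1\in h^{-1}J^d\subseteq S$.

Write $1=\sum g_it_i$ with $g_i\in J$ and $t_i\in h^{-1}J^{d-1}$. Since $S$ is local, some $g_it_i$ is a unit of $S$. For this $i$ we get $g_i^{-1}J=(g_it_i)^{-1}t_iJ\subseteq S$.
\end{proof}

The next proposition is the key step.

\begin{Proposition}\label{principal}
Assume that $F^e(S)\subseteq R$ for some $e\ge0$. Let $J_0,J_1,\dots$ be fractional ideals such that $J_n\sim J_{n+1}^{[p]}$ for all $n$. Then every $J_n$ is principal.
\end{Proposition}

\begin{proof}
The ring $S$ is local, as its nonunits form the ideal $\{y\in S: y^{p^e}\in\mm\}$. After rescaling $J_0$ we may assume that $J_0\subseteq R$. Write $J_n=c_nJ_{n+1}^{[p]}$, and put $a_0=1$ and $a_{n+1}=a_nc_n^{p^n}$. Then $J_0=a_nJ_n^{[p^n]}$ for all $n$. Define
\[M_n=a_nJ_n^{p^n}.\]
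We have
\[M_n=a_{n+1}\bigl(J_{n+1}^{[p]}\bigr)^{p^n}\subseteq M_{n+1}
\qquad\text{and}\qquad
M_n^{[p^n]}=\bigl(a_nJ_n^{[p^n]}\bigr)^{p^n}=J_0^{p^n}\subseteq R.\]
The second formula shows that $M_n\subseteq S$. So the $M_n^{[p^e]}$ form an ascending chain of ideals of $R$, and this chain is eventually constant. Since
\[M_{n+e}^{[p^e]}\sim\bigl(J_{n+e}^{[p^e]}\bigr)^{p^{n+e}}\sim J_n^{p^{n+e}},\]
the numbers $\mu\bigl(J_n^{p^{n+e}}\bigr)$ are bounded independently of $n$.

For every large $n$, Lemma \ref{few} with $q=p^{n+e}$ now gives $g\in J_n$ such that $1\in g^{-1}J_n\subseteq S$. Then $1\in(g^{-1}J_n)^{[p^e]}\subseteq R$, so $J_n^{[p^e]}$ is principal. Given any $i$, take such an $n\ge i+e$. Then $J_i\sim J_n^{[p^{n-i}]}$ is principal as well.
\end{proof}

\section{Restriction to the generic point}

In this section $X$ is an integral Noetherian geometrically unibranch $F$-finite scheme, with generic point $\eta$ and function field $K$. We check the two conditions of Lemma \ref{criterion}. The $F$-finiteness of $X$ is used only to invoke Lemma \ref{exponent}.

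\begin{Proposition}\label{sub}
Let $\EE=\{E_n,\sigma_n\}\in\Vperf(X)$. Every subobject $\WW=\{W_n\}$ of $\EE_\eta$ is the generic fibre of a unique subobject of $\EE$.
\end{Proposition}

\begin{proof}
Let $G_n\subseteq E_n$ be the coherent subsheaf of sections whose value at $\eta$ lies in $W_n$. It suffices to show that each $G_n$ is a subbundle. Indeed, $\sigma_n(F^*G_{n+1})$ and $G_n$ are then subbundles of $E_n$ with the same generic fibre, so they coincide. Uniqueness holds for the same reason.

Fix $x\in X$, put $R=\cO_{X,x}$, and choose isomorphisms $E_{n,x}\simeq R^r$. Then $\sigma_n$ is given by a matrix $A_n\in\GL_r(R)$. The dimension $s$ of $W_n\subseteq K^r$ does not depend on $n$, and we may assume that $s>0$. Let $B_n$ be an $r\times s$ matrix whose columns form a basis of $W_n$. The equality $W_n=\sigma_n(F^*W_{n+1})$ means that
\[B_n=A_n\,B_{n+1}^{[p]}\,C_n\qquad\text{for some }C_n\in\GL_s(K),\]
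where $B_{n+1}^{[p]}$ is obtained by raising each entry to the $p$-th power.

Let $J_n$ be the fractional ideal generated by the $s\times s$ minors of $B_n$. Since $\bigwedge^sA_n$ is invertible over $R$, we have $J_n=\det(C_n)\,J_{n+1}^{[p]}$. By Lemma \ref{exponent} and Proposition \ref{principal}, $J_n$ is principal. As $R$ is local, $J_n$ is generated by one of the minors.

Multiply $B_n$ on the right by the inverse of the corresponding $s\times s$ submatrix. Then $s$ rows of $B_n$ form an identity matrix, and all $s\times s$ minors lie in $R$. Each entry in the remaining rows is such a minor up to sign, so it lies in $R$. The columns of $B_n$ are therefore part of a basis of $R^r$, and they span $R^r\cap W_n=G_{n,x}$. Thus $E_n/G_n$ is free at $x$.
\end{proof}

\begin{Corollary}\label{full}
The functor $\Vperf(X)\to\Vperf(\eta)$ is fully faithful.
\end{Corollary}

\begin{proof}
It is faithful because $X$ is integral. Let $\varphi\colon\EE_\eta\to\EE'_\eta$ be a morphism. By Proposition \ref{sub}, its graph extends to a subobject $\GG\subseteq\EE\oplus\EE'$. The kernel and the cokernel of $\mathrm{pr}_1\colon\GG\to\EE$ are $F$-divided bundles that vanish at $\eta$, so they are zero. Then $\mathrm{pr}_2\circ\mathrm{pr}_1^{-1}$ extends $\varphi$.
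\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for integral $F$-finite $X$]
Consider the restriction functors
\[\Vperf(X)\longrightarrow\Vperf(U)\longrightarrow\Vperf(\eta).\]
By Corollary \ref{full}, applied to $X$ and to $U$, the composite and the second functor are fully faithful. Hence so is the first. Taking endomorphisms of the unit gives $\cO_X(X)^\perf=\cO_U(U)^\perf=K^\perf$.

Let $\EE\in\Vperf(X)$. Subobjects of $\EE_\eta$ extend to $X$ by Proposition \ref{sub}. Given a subobject $\GG'\subseteq\EE|_U$, extend $\GG'_\eta$ to $\GG\subseteq\EE$. Then $\GG|_U=\GG'$, since both have the same generic fibre. Lemma \ref{criterion} finishes the proof.
\end{proof}

\section{Arbitrary Noetherian schemes and algebraic stacks}

\subsection{Removing $F$-finiteness}
We keep the notation of Section 2. We use Nagata's theorem that a reduced complete Noetherian local ring has finite integral closure in its total ring of fractions (see \cite[Tag 032W]{Sta}).

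\begin{Lemma}\label{exponent2}
If $\Spec R$ is geometrically unibranch, then $F^e(S)\subseteq R$ for some $e\ge0$.
\end{Lemma}

\begin{proof}
Let $N$ be the nilradical of the completion $\hat R$, and let $B=\hat R/N$. By flatness, the nonzero elements of $R$ are nonzerodivisors in $\hat R$. They therefore avoid the minimal primes and remain nonzerodivisors in $B$. So $\hat R\subseteq\hat R\otimes_RK$, and $B\otimes_RK$ lies in the total ring of fractions of $B$.

By Nagata's theorem, the image of $S$ in $B\otimes_RK$ spans a finite $B$-module. Choose $y_1,\dots,y_t\in S$ whose images generate it, and choose $e$ such that $N^{p^e}=0$ and all $y_i^{p^e}$ lie in $R$. In $\hat R\otimes_RK$, any $y\in S$ can be written as $y=\sum\alpha_iy_i+\nu$ with $\alpha_i\in\hat R$ and $\nu\in N\otimes_RK$. Then
\[y^{p^e}=\sum\alpha_i^{p^e}y_i^{p^e}\in\hat R\cap K=R,\]
where the last equality holds because $\hat R$ is faithfully flat over $R$.
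\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
For integral $X$, Section 3 applies word for word with Lemma \ref{exponent2} in place of Lemma \ref{exponent}.

Nilpotents are removed in the usual way (cf.\ \cite[Proposition 1.5]{Gie}). Let $i\colon X_{\rm red}\to X$ be the inclusion. For large $m$, raising to the $p^m$-th power defines a morphism $g\colon X\to X_{\rm red}$ with $i\circ g=F^m$ and $g\circ i=F^m$. On $F$-divided bundles $F^*$ is an equivalence, with quasi-inverse $\{E_n\}\mapsto\{E_{n+1}\}$. Hence $i^*$ is a tensor equivalence. The same holds for $U$, so we may replace $X$ by $X_{\rm red}$.
\end{proof}

\subsection{Algebraic stacks}
An $F$-divided bundle on a Noetherian algebraic stack $\cX$ is a family of $F$-divided bundles on the affine schemes smooth over $\cX$, compatible with pullback. Morphisms and subobjects have the same description, so Section 1 applies to $\cX$. The stack is \emph{geometrically unibranch} if these schemes are; this condition is smooth local \cite[Tag 0DQ2]{Sta}. The following statement contains \cite[Theorem 5.4]{LZ25}.

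\begin{Corollary}\label{stacks}
Let $\cX$ be an irreducible Noetherian geometrically unibranch algebraic stack over $\FF_p$, and let $\cU\subseteq\cX$ be a nonempty open substack. Then $\PiF_\cU\to\PiF_\cX$ is a relative gerbe over $\cO_\cU(\cU)^\perf=\cO_\cX(\cX)^\perf$.
\end{Corollary}

\begin{proof}
Let $Y$ be an affine scheme smooth over $\cX$. It is Noetherian and geometrically unibranch, hence a finite disjoint union of irreducible schemes. The open subset $Y\times_\cX\cU$ is dense, because $Y\to\cX$ is open. By Theorem \ref{main} and Lemma \ref{criterion}, morphisms and subobjects of $F$-divided bundles on $Y$ extend from $Y\times_\cX\cU$ to $Y$. The extensions are unique, since restriction is exact and faithful. So they are compatible with pullback along all $\cX$-morphisms $Y'\to Y$ of such schemes, and they define extensions over $\cX$. Now apply Lemma \ref{criterion}.
\end{proof}

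\subsection{The unibranch hypothesis}
Proposition \ref{sub} and Corollary \ref{full} both fail at a node.

\begin{Example}\label{node}
Let $k$ be algebraically closed and let $\lambda\in k\setminus\{0,1\}$. Let $X$ be obtained from $\PP^1_k$ by identifying $0$ with $\infty$, and let $U$ be its smooth locus. Gluing the two fibres of $\cO_{\PP^1}$ by $\lambda^{1/p^n}$ gives line bundles $L_n$, which form an object $\LL$ of $\Vperf(X)$. There is an isomorphism $\unit_U\simeq\LL|_U$, although $L_0$ is nontrivial. Its graph does not extend to a subobject of $\unit_X\oplus\LL$. Otherwise both projections from the extension would be isomorphisms, as in the proof of Corollary \ref{full}.
\end{Example}

\begin{Remark}
In \cite[Lemma 5.1]{LZ25}, extension of subobjects from a dense open subset $U$ is stated for all connected Noetherian $F$-finite schemes. Example \ref{node} shows that a further hypothesis is needed. The point is that, for an $h$-covering $\tilde X\to X$, the preimage of $U$ can miss a connected component of $\tilde X\times_X\tilde X$. For alterations of geometrically unibranch varieties this is ruled out in the proof of \cite[Proposition 2.1]{LZ26}. The proof of \cite[Theorem 0.1]{LZ25} applies the lemma only to normal schemes, where it holds by Proposition \ref{sub}.
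\end{Remark}

\end{document}
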